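\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ddbar}{i\partial\bar{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\title{Diameter and eigenvalue bounds for Sasaki-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first eigenvalue of a Sasaki-Einstein manifold grows at most linearly in the lowest degree of a holomorphic function on its cone. On Brieskorn-Pham links this degree determines the first eigenvalue and the diameter up to powers of the dimension, which gives Sasaki-Einstein spheres of doubly exponentially small diameter.
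\end{abstract}

\maketitle

\section{Introduction}
This note is about how small a Sasaki-Einstein manifold can be. Throughout, $(L,g)$ is a compact connected Sasaki-Einstein manifold of dimension $2n-1\geq 3$, so that $\Ric(g)=(2n-2)g$ and the cone $(0,\infty)\times L$ with the metric $dr^2+r^2g$ is Ricci-flat K\"ahler, see e.g. \cite{Sp}. We write $\xi=J(r\partial_r)$ for the Reeb field, and $\lambda_1$ for the first positive eigenvalue of the Laplacian of $L$. A holomorphic function $f$ on the cone has degree $w>0$ if $r\partial_rf=wf$. Its restriction to $L$ is then an eigenfunction \cite{GMSY}, and so
\begin{equation}\label{old}
\lambda_1\leq w(w+2n-2).
\end{equation}

A large supply of examples comes from the Brieskorn-Pham singularities
$$Y(\mathbf{a})=\{z_0^{a_0}+\dots+z_n^{a_n}=0\}\subset\C^{n+1},\qquad 2\leq a_0\leq\dots\leq a_n,\quad n\geq 3.$$
After work of Boyer-Galicki-Koll\'ar \cite{BGK} and Ghigi-Koll\'ar \cite{GK}, it was proved by Liu-Sano-Tasin \cite{LST} that the link $L(\mathbf{a})$ carries a Sasaki-Einstein metric, with Reeb field given by the natural circle action, precisely when
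\begin{equation}\label{exist}
0<I<\frac{n}{a_n},\qquad\text{where}\quad I=\sum_{i=0}^n\frac{1}{a_i}-1.
\end{equation}
The coordinate $z_i$ then has degree $n/(Ia_i)$, so the lowest degree of a nonconstant holomorphic function is
$$w(\mathbf{a})=\frac{n}{Ia_n}>1.$$

Motivated by the question of scale separation in AdS/CFT, Collins-Jafferis-Vafa-Xu-Yau \cite[Conjecture 1]{CJVXY} conjectured that for positive Einstein manifolds, normalized as the unit sphere, the diameter is bounded below and $\lambda_1$ is bounded above in terms of the dimension. They verified this for Brieskorn-Pham links, by bounding $w(\mathbf{a})$ and using \eqref{old}. This leaves two problems open. The first, raised in \cite[\S 3.1]{CJVXY}, is to find the true size of $\lambda_1$: the metrics are not explicit, only the holomorphic eigenvalues could be computed, and smaller non-holomorphic ones were expected. The second is whether the dependence on the dimension is really needed for Sasaki-Einstein manifolds. It is not needed for the other class of examples in \cite{CJVXY}, the quotients of round spheres, by theorems of McGowan \cite{Mc} and Gorodski-Lange-Lytchak-Mendes \cite{GLLM}.

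Our first result shows that the quadratic bound \eqref{old} can always be replaced by a linear one.

\begin{thm}\label{th1}
Let $(L,g)$ be a Sasaki-Einstein manifold of dimension $2n-1$, regular or not, whose cone has a nonzero holomorphic function of degree $w>0$. Then $L$ has a nonconstant $\xi$-invariant eigenfunction with eigenvalue at most
\begin{equation}\label{sharp}
(5n-1)w-n+\sqrt{\big((5n-1)w-n\big)^2-8n(2n-1)w^2}.
\end{equation}
In particular,
$$\lambda_1<(8n-1)w,\qquad \diam(L,g)>\frac{\pi}{\sqrt{(8n-1)w}}.$$
\end{thm}

The second shows that on Brieskorn-Pham links this is the correct order, uniformly in the exponents and up to a power of the dimension.

\begin{thm}\label{th2}
For every $n\geq 3$ and every $\mathbf{a}$ satisfying \eqref{exist}, we have, with $w=w(\mathbf{a})$,
$$\frac{\pi}{\sqrt{8nw}}\leq\diam L(\mathbf{a})\leq\frac{5000\,n^9}{\sqrt{w}},\qquad
\frac{\pi^2w}{(5000\,n^9)^2}\leq\lambda_1\leq 8nw.$$
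\end{thm}

This answers the second problem as well. Let $s_0=2$, $s_{k+1}=s_0\cdots s_k+1$ be Sylvester's sequence, and recall from \cite{AS} that $s_k$ is the integer nearest to $E^{2^{k+1}}$, for a constant $E=1.264\dots$

\begin{cor}\label{cor}
For $n\geq 3$ and $\mathbf{a}=(s_0,\dots,s_{n-1},s_n-2)$, the link $L(\mathbf{a})$ is a Sasaki-Einstein homotopy sphere, diffeomorphic to $S^{2n-1}$ if $n$ is odd, and
$$\diam L(\mathbf{a})\leq 5000\,n^9\,2^{-2^{n-2}}.$$
Moreover, as $\mathbf{a}$ ranges over all the solutions of \eqref{exist} with a given $n$,
\[\begin{split}
\log\,\inf_{\mathbf{a}}\diam L(\mathbf{a})&=-2^n\log E+O(n\log n),\\
\log\,\sup_{\mathbf{a}}\lambda_1(L(\mathbf{a}))&=2^{n+1}\log E+O(n\log n).
\end{split}\]
\end{cor}

The bound \eqref{sharp} is attained on the round sphere, where $w=1$ and the first $\xi$-invariant eigenvalue is $4n$. On the Poincar\'e homology sphere it gives $171.8$, the true value being $168$. In the language of \cite{CJVXY}, Theorem \ref{th1} says that a heavy chiral spin two operator is always accompanied by a neutral one, whose dimension is at most of the order of the square root. The extremal examples found there are $L(2,3,11,13)$ and $L(2,3,7,83,85)$, with $w=198$ and $w=13944$, whose lightest chiral spin two operators have dimensions $202$ and $6975$. Theorem \ref{th1} gives neutral operators of dimensions less than $70$ and $331$. The factor $5000\,n^9$ in Theorem \ref{th2} is certainly not optimal.

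As far as we know, the earlier lower bounds for the diameter in terms of $w$ all come from \eqref{old} and have order $w^{-1}$, and there was no upper bound that decays with $w$. The method of Bourguignon-Li-Yau \cite{BLY} needs at least two sections of the same degree. Applied to the functions $z_i^{a_i}$ it gives $\lambda_1\leq 4na_nw$, which is again of order $w^2$ for the spheres of Corollary \ref{cor}. Very recently, counterexamples to the conjecture of \cite{CJVXY} for general Einstein metrics have appeared in dimensions seven \cite{Sev} and four \cite{Four}. They are not Sasakian, and the conjecture is still expected to hold for Sasaki-Einstein manifolds of a fixed dimension \cite{Sev}. We do not prove it here: Corollary \ref{cor} shows instead that its constants must be at least doubly exponential in $n$.

Here is an outline of the proofs. In Section \ref{sectvol} we push the volume form of $L(\mathbf{a})$ down to $\mathbb{P}^{n-1}$, and show that it dominates an explicit product measure on a polydisc. In Section \ref{sectlow} we prove Theorem \ref{th1} by testing the spectrum against $|f|^2$, whose Rayleigh quotient turns out to satisfy a quadratic inequality. The use of quartic integral identities is in the spirit of the bootstrap bounds of Bonifacio-Hinterbichler \cite{BH}, and of Kravchuk-Maz\'a\v{c}-Pal \cite{KMP} for holomorphic differentials on hyperbolic surfaces. In Section \ref{sectup} we obtain the upper bound for the diameter. The area of a line is known from cohomology, and a length-area argument in logarithmic coordinates converts it into a small ball of definite measure, to which we apply Yau's volume growth argument. This scheme is due to Li-Tosatti \cite[\S 4]{LT} in the case of degenerating Calabi-Yau metrics, and builds on \cite[Lemma 1.3]{DPS}. We run it one coordinate at a time, so as to keep the constants polynomial in $n$.

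\section{Volume form estimates}\label{sectvol}
In this section we fix $\mathbf{a}$ satisfying \eqref{exist} and compare the volume form of $L=L(\mathbf{a})$ with a product measure. We put $\beta_i=1/a_i$, and identify $L$ with $\{r=1\}\subset Y=Y(\mathbf{a})$.

Let $G=\prod_i\mathbb{Z}/a_i$ act on $Y$ by multiplying the coordinates by roots of unity. The Reeb quotient of $L$ is a K\"ahler-Einstein Fano orbifold. By the Bando-Mabuchi theorem \cite{BM} (see \cite{BBEGZ} for an extension that covers orbifolds), its metric is unique up to automorphisms and can be chosen invariant under any given finite group of automorphisms. We may thus assume that $r$ and $g$ are $G$-invariant. This is automatic when the $a_i$ are pairwise coprime, since $G$ is then contained in the Reeb flow.

Set $x_i=z_i^{a_i}$, and
$$\hat{Z}=\{x_0+\dots+x_n=0\}\subset\C^{n+1},\qquad Z=\mathbb{P}(\hat{Z})\cong\mathbb{P}^{n-1}.$$
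We have $Y/G=\hat{Z}$, and all the $x_i$ have the same degree $n/I$. Therefore the fibers of $\Pi:L\to Z$, $\Pi(z)=[x]$, are the orbits of the compact group $\Gamma$ generated by $G$ and by the Reeb flow. The function $\varphi=\frac{2n}{I}\log r$ descends to a continuous plurisubharmonic function on $\hat{Z}\setminus\{0\}$ with
$$\varphi(\zeta x)=\varphi(x)+\log|\zeta|^2,\qquad\zeta\in\C^*.$$
After adding a constant to $\varphi$ we arrange that
\begin{equation}\label{norm}
\max\{\varphi(x)\ |\ x\in\hat{Z},\ \max_i|x_i|=1\}=0.
\end{equation}
Over $Z^\circ=\{x_0\cdots x_n\neq 0\}$ the map $\Pi$ is a Riemannian submersion, and the K\"ahler form of the base is the transverse form
\begin{equation}\label{omega}
\omega=\ddbar\log r=\frac{I}{2n}\ddbar\varphi.
\end{equation}

Let $\mu$ be the pushforward to $Z$ of the Riemannian probability measure of $L$. For $j\neq k$ we use on $\{x_j=1\}\subset Z$ the affine coordinates $t=(x_i)_{i\neq j,k}\in\C^{n-1}$, with Lebesgue measure $d\lambda$. Then
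\begin{equation}\label{volform}
\mu=c\,e^{-I\varphi}\prod_{i=0}^n|x_i|^{2\beta_i-2}\,d\lambda(t),
\end{equation}
with a constant $c>0$ that is the same in all these charts. Indeed, the volume form of the cone is a constant multiple of $|\Omega|^2$, where $\Omega$ is the Poincar\'e residue form on $Y$. Its pushforward to $\hat{Z}$ is therefore a multiple of $\prod_i|x_i|^{2\beta_i-2}$ times the Lebesgue measure of $\hat{Z}$, which is the same for any choice of $n$ of the $x_i$ as coordinates. Restricting to $\{r\leq 1\}$ and integrating over the lines through the origin gives \eqref{volform}.

For $0<\beta\leq 1$ we consider the probability measure
$$\nu_\beta=\frac{\beta}{\pi}|t|^{2\beta-2}d\lambda(t)$$
on the unit disc. We let $P_{jk}\subset Z$ be the closed unit polydisc in the chart above, with the probability measure $\nu_{jk}=\bigotimes_{i\neq j,k}\nu_{\beta_i}$, and we abbreviate $P=P_{01}$, $\nu=\nu_{01}$.

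\begin{prop}\label{pr1}
Suppose that $I\sum_ia_i\leq\frac12$. Then $\mu\geq\frac{1}{8n^6}\,\nu$ on $P$.
\end{prop}

This rests on a Skoda-type inequality which is uniform as the cone angles $2\pi\beta_i$ degenerate, a counterpart of the one in \cite{Li} for degenerating complex structures. Thanks to the product structure, it is enough to prove it in one variable.

\begin{lem}\label{skoda}
Let $u$ be a continuous subharmonic function on $\C$ with $u\leq\log(1+|t|^2)+O(1)$, and let $\ov{u}$ be its mean over the unit circle. Then $u(t)\leq\ov{u}+2\log(1+|t|)$, and for $0<I<\beta\leq 1$ we have
$$\int e^{-Iu}d\nu_\beta\leq\frac{\beta}{\beta-I}\,e^{-I\ov{u}}.$$
\end{lem}

\begin{proof}
The Riesz representation of $u$ reads
$$u(t)=\ov{u}+\int_{\C}\log k_p(t)^2\,d\sigma(p),\qquad k_p(t)=\frac{|t-p|}{\max(1,|p|)},$$
where $\sigma$ is a positive measure of mass at most $1$. The first claim follows from $k_p(t)\leq 1+|t|$. For the second, we put the remaining mass of $\sigma$ at $p=\infty$, with $k_\infty=1$. By Jensen's inequality, it then suffices to bound $\int k_p^{-2I}d\nu_\beta$ by $\beta/(\beta-I)$, which is clear for $p=\infty$. On the unit disc we have $k_p(t)\geq|t-q|$, where $q=p$ if $|p|\leq 1$ and $q=1/\ov{p}$ otherwise. Since the density of $\nu_\beta$ is radial and nonincreasing, the Hardy-Littlewood rearrangement inequality gives
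$$\int|t-q|^{-2I}d\nu_\beta\leq\int|t|^{-2I}d\nu_\beta=\frac{\beta}{\beta-I}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
Note first that $I\leq\frac{1}{4(n+1)}$, since all $a_i\geq 2$. Fix $j\neq k$, let $\psi(t)$ be the expression of $\varphi$ in the corresponding chart, and let $\ov{\psi}$ be its mean over the unit torus. By \eqref{norm} we have $\psi(t)\leq 2\log(1+\sum_i|t_i|)$. Hence Lemma \ref{skoda} applies to $\psi$ in each variable, and also to the functions obtained by averaging $\psi$ over the unit circle in some of the other variables. Applying it $n-1$ times, we see that $\psi\leq\ov{\psi}+2(n-1)\log 2$ on the torus, and that
$$\int e^{-I\psi}d\nu_{jk}\leq e^{-I\ov{\psi}}\prod_{i\neq j,k}\frac{1}{1-Ia_i}\leq 2e^{-I\ov{\psi}}.$$
On the other hand, the polydisc $\{|x_i|\leq 1,\ i\neq k\}\subset\hat{Z}$ contains a point where $\varphi=0$, by \eqref{norm}. By the maximum principle and homogeneity, $\psi\geq 0$ at some point of the torus. It follows that $\ov{\psi}\geq-2(n-1)\log 2$, and so
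\begin{equation}\label{int}
\int e^{-I\psi}d\nu_{jk}\leq 2\sqrt{2}.
\end{equation}

Next, \eqref{volform} can be rewritten on $P_{jk}$ as
\begin{equation}\label{volform2}
\mu=c\,\kappa_{jk}\,e^{-I\psi}|x_k|^{2\beta_k-2}\,\nu_{jk},\qquad\kappa_{jk}=\prod_{i\neq j,k}\pi a_i\leq\kappa_{01}.
\end{equation}
If $x_j$ and $x_k$ are the largest and second largest coordinates of a point of $Z$ in absolute value, then $|x_j|\leq n|x_k|$. The $n(n+1)$ sets $P_{jk}\cap\{|x_k|\geq 1/n\}$ therefore cover $Z$, and \eqref{int} and \eqref{volform2} give
$$1=\mu(Z)\leq n(n+1)\cdot c\,\kappa_{01}\cdot n^2\cdot 2\sqrt{2}\leq 4n^4c\,\kappa_{01}.$$
Finally, on $P$ we have $|x_1|\leq n$. Thus $|x_1|^{2\beta_1-2}\geq n^{-2}$ there, and $e^{-I\psi}\geq n^{-2I}\geq\frac12$ by \eqref{norm}. Inserting these bounds in \eqref{volform2} completes the proof.
\end{proof}

\section{Diameter lower bound}\label{sectlow}
Here we prove Theorem \ref{th1}. In this section $L$ is an arbitrary Sasaki-Einstein manifold, $f\not\equiv 0$ is holomorphic of degree $w$, and $m=n-1$.

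Near any point of the cone we can choose holomorphic coordinates $(z_1,\dots,z_m,\zeta)$ in which $\frac12(r\partial_r-i\xi)=\partial_\zeta$. Then
$$\log r=\mathrm{Re}\,\zeta+K(z),\qquad f=e^{w\zeta}s(z),$$
with $s$ holomorphic, and the transverse K\"ahler form $\omega=\ddbar K$ satisfies $\Ric(\omega)=2n\omega$. We regard $s$ as a section of the trivial line bundle with Hermitian metric $e^{-2wK}$. From now on all norms and covariant derivatives are taken with respect to this metric and its curvature form $2w\omega=ig_{j\ov{k}}dz_j\wedge d\ov{z_k}$, for which
$$R_{j\ov{k}}=\rho\,g_{j\ov{k}},\qquad\rho=\frac{n}{w}.$$
Replacing $\zeta$ by $\zeta+h(z)$ only changes the trivialization. Hence
$$F=|s|^2=r^{-2w}|f|^2,\qquad H=|\nabla s|^2$$
and $|\nabla\nabla s|^2$ are globally defined smooth $\xi$-invariant functions on $L$. On such functions the Laplacian of $L$ equals $4w\,\Box$, where $\Box=g^{j\ov{k}}\partial_j\partial_{\ov{k}}$. For real $\xi$-invariant functions we thus have $\int u\,\Box v=-\int\langle\partial u,\partial v\rangle$, where $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product and all integrals are over $L$.

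We shall need the following identities.

\begin{prop}\label{pr2}
We have
\begin{equation}\label{idF}
|\partial F|^2=FH,\qquad\Box F=H-mF,
\end{equation}
\begin{equation}\label{idH}
|\partial H+\partial F|^2\leq H|\nabla\nabla s|^2,\qquad\Box H=|\nabla\nabla s|^2-(m+2-\rho)H+mF.
\end{equation}
\end{prop}

\begin{proof}
We work in a unitary frame, write $s_i=\nabla_is$ and $s_{ij}=\nabla_j\nabla_is$, and sum over repeated indices. Since $s$ is holomorphic, $\nabla_{\ov{j}}s=0$ and $\nabla_{\ov{j}}s_i=-\delta_{ij}s$. Hence $\partial_jF=s_j\ov{s}$, from which \eqref{idF} follows. In the same way,
\begin{equation}\label{dH}
\partial_jH=s_{ij}\ov{s_i}-s_j\ov{s}=s_{ij}\ov{s_i}-\partial_jF,
\end{equation}
and the inequality in \eqref{idH} is Cauchy-Schwarz. Commuting derivatives on the bundle-valued $(1,0)$-form $\nabla s$ gives
$$\nabla_{\ov{j}}s_{ij}=\nabla_j\nabla_{\ov{j}}s_i-(m-\rho)s_i=-(m+1-\rho)s_i.$$
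Differentiating \eqref{dH} once more, we obtain $\Box H=|\nabla\nabla s|^2-(m+1-\rho)H-\Box F$, which is the last identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\alpha=\int|\partial F|^2=\int FH$. Multiplying the second identity in \eqref{idF} by $F$ and integrating gives $-\alpha=\alpha-m\int F^2$. So $2\alpha=m\int F^2>0$, and
$$\int(\Box F)^2=\int H^2-2m\alpha+m^2\int F^2=\int H^2.$$
Define $y=\alpha^{-1}\int H^2$. Then $y=\int(\Box F)^2/\int|\partial F|^2$ is a weighted average of the positive eigenvalues of $-\Box$ that occur in the expansion of $F$. Consequently $L$ has a nonconstant $\xi$-invariant eigenfunction with eigenvalue at most $4wy$, and we are left with estimating $y$.

Using \eqref{idF} again, we find
$$\int\langle\partial H,\partial F\rangle=-\int H\,\Box F=-(y-m)\alpha,\qquad\int\langle\partial H+\partial F,\partial F\rangle=-(y-m-1)\alpha,$$
and the Cauchy-Schwarz inequality gives
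\begin{equation}\label{cs}
\int|\partial H|^2\geq(y-m)^2\alpha,\qquad\int|\partial H+\partial F|^2\geq(y-m-1)^2\alpha.
\end{equation}
On the other hand, if we multiply the identity in \eqref{idH} by $H$ and integrate, we get
\[\begin{split}
\int|\partial H|^2+\int|\partial H+\partial F|^2&\leq\int|\partial H|^2+\int H|\nabla\nabla s|^2\\
&=\big((m+2-\rho)y-m\big)\alpha.
\end{split}\]
Combining this with \eqref{cs}, and substituting $m=n-1$ and $\rho=n/w$, we arrive at
$$2y^2-\Big(5n-1-\frac{n}{w}\Big)y+n(2n-1)\leq 0.$$
Equivalently, $\Lambda=4wy>0$ satisfies
$$\Lambda^2-2\big((5n-1)w-n\big)\Lambda+8n(2n-1)w^2\leq 0.$$
This shows that $(5n-1)w-n>0$, that the number \eqref{sharp} is real, and that it is an upper bound for $\Lambda$. In turn, \eqref{sharp} is less than
$$\big(5n-1+\sqrt{9n^2-2n+1}\big)w<(8n-1)w.$$
Lastly, the theorem of Zhong-Yang \cite{ZY} states that
\begin{equation}\label{zy}
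\lambda_1\geq\frac{\pi^2}{\diam(L,g)^2}
\end{equation}
on a closed manifold with $\Ric\geq 0$, and the diameter bound follows.
\end{proof}

\section{Diameter upper bound}\label{sectup}
We now return to $L=L(\mathbf{a})$ and to the notation of Section \ref{sectvol}, and write $w=w(\mathbf{a})$. We equip $Z=L/\Gamma$ with the quotient distance $\delta$. Lifting paths horizontally shows that the $\delta$-distance between the endpoints of a path in $Z^\circ$ is at most its $\omega$-length.

The length-area argument takes the following form.

\begin{lem}\label{length}
Consider a smooth conformal metric of area at most $A$ on the unit disc with finitely many points removed, and let $d$ be its distance function. Then for $a\geq 2$ we have
$$\iint d(t,t')\,d\nu_{1/a}(t)\,d\nu_{1/a}(t')\leq 3\sqrt{aA}.$$
\end{lem}

\begin{proof}
Write $t=e^{-\sigma+i\theta}$ and the metric as $\varrho^2(d\sigma^2+d\theta^2)$, so that $\iint\varrho^2d\sigma d\theta\leq A$. Under $\nu_{1/a}$ the variables $\sigma$ and $\theta$ are independent, $\theta$ is uniformly distributed, and $\sigma$ is exponentially distributed with mean $a/2$. We can pick $\sigma_0\in(0,1)$ such that the circle $\{\sigma=\sigma_0\}$ misses the removed points and $\int\varrho(\sigma_0,\theta)^2d\theta\leq A$. This circle has length at most $\sqrt{2\pi A}\leq\sqrt{\pi aA}$. For almost every $t$, the radial segment from $t$ to the circle also misses the removed points, and its length is at most
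$$(1+\sigma)^{\frac12}\Big(\int_0^\infty\varrho(\sigma',\theta)^2d\sigma'\Big)^{\frac12}.$$
By Cauchy-Schwarz, the mean of this quantity is at most $\big((1+\frac{a}{2})\frac{A}{2\pi}\big)^{1/2}\leq\big(\frac{aA}{2\pi}\big)^{1/2}$. We join $t$ to $t'$ by two radial segments and an arc of the circle, and conclude since $\sqrt{2/\pi}+\sqrt{\pi}<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Thanks to Theorem \ref{th1} and \eqref{zy}, only the upper bound for the diameter remains to be proved. If $I\sum_ia_i>\frac12$, then $w<2n(n+1)$, and Myers' bound $\diam L\leq\pi$ is already enough. We may therefore assume that Proposition \ref{pr1} applies.

Consider a disc in $P$ along which one coordinate $t_i$ varies, the others being fixed and nonzero. It leaves $Z^\circ$ in at most two points. On the complex line containing it we have $\varphi\leq\log(1+|t_i|^2)+O(1)$, so $\ddbar\varphi$ has mass at most $2\pi$ there. By \eqref{omega}, the disc has $\omega$-area at most $\pi I/n$. Lemma \ref{length} then bounds the mean $\delta$-distance between two independent $\nu_{\beta_i}$-distributed points of the disc by
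$$3\sqrt{\frac{\pi Ia_i}{n}}\leq\frac{6}{\sqrt{w}}.$$
Given $p,q\in P$, we go from $p$ to $q$ by changing one coordinate at a time. Since $\nu$ is a product measure, the previous estimate applies to each of the $n-1$ steps, and we get
$$\iint_{P\times P}\delta(p,q)\,d\nu(p)\,d\nu(q)\leq\frac{6n}{\sqrt{w}}.$$
Fix $p$ for which the integral in $q$ obeys the same bound, and set $R=12n/\sqrt{w}$. Markov's inequality shows that the open ball $B_\delta(p,R)$ has $\nu$-measure at least $\frac12$, and so Proposition \ref{pr1} gives
\begin{equation}\label{ball}
\mu(B_\delta(p,R))\geq\frac{1}{16n^6}.
\end{equation}

Next we use Yau's argument to bound the diameter of $Z$. Let $q\in Z$ be a point with $D=\delta(p,q)>R$, and put $V(\tau)=\mu(B_\delta(q,\tau))$ and $N=2n-1$. The function $d_q=\delta(q,\Pi(\cdot))$ is the distance in $L$ from the compact set $\Pi^{-1}(q)$. As $\Ric(g)\geq 0$, we have $\Delta d_q^2\leq 2N$ in the sense of distributions, and so, as in the Bishop-Gromov theorem, $V(\tau)/\tau^N$ is nonincreasing. The ball $B_\delta(p,R)$ lies in $B_\delta(q,D+R)\setminus B_\delta(q,D-R)$, hence by \eqref{ball}
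$$\frac{1}{16n^6}\leq V(D+R)-V(D-R)\leq 1-\Big(\frac{D-R}{D+R}\Big)^N\leq\frac{2NR}{D+R}.$$
Thus $D\leq 64n^7R$, and we conclude that
\begin{equation}\label{base}
D_Z:=\diam(Z,\delta)\leq\frac{1536\,n^8}{\sqrt{w}}.
\end{equation}

It remains to see that the orbits of $\Gamma$ are small in $L$. The set $L\cap\{z_i=0\}$ is nonempty and $\Gamma$-invariant, so every point of $L$ is within distance $D_Z$ of it. The factor $\mathbb{Z}/a_i$ of $G$ fixes this set pointwise, and therefore its elements move each point of $L$ by at most $2D_Z$. It follows that the elements of $G$ move each point by at most $2(n+1)D_Z$. Furthermore, the Reeb flow has unit speed, and at time $2\pi I/n$ it multiplies each $z_j$ by $e^{2\pi i/a_j}$, so it is an element of $G$. Every element of $\Gamma$ is thus the product of an element of $G$ and of the Reeb flow for a time of absolute value at most $\pi I/n\leq\pi/\sqrt{w}$. Together with \eqref{base}, this gives
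$$\diam L\leq(2n+3)D_Z+\frac{\pi}{\sqrt{w}}\leq\frac{5000\,n^9}{\sqrt{w}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sylvester's sequence satisfies $\sum_{i<k}1/s_i=1-1/(s_k-1)$. For $\mathbf{a}=(s_0,\dots,s_{n-1},s_n-2)$ we therefore have
$$I=\frac{1}{(s_n-1)(s_n-2)},\qquad w(\mathbf{a})=n(s_n-1),$$
and \eqref{exist} holds. The exponents are pairwise coprime, so by Brieskorn's results \cite{Br} (see also \cite[\S 2]{LST}) the link is a homotopy sphere, and it is the standard one when $n$ is odd. Since $s_1-1=2$ and $s_{k+1}-1\geq(s_k-1)^2$, we have $s_n-1\geq 2^{2^{n-1}}$, and the first claim follows from Theorem \ref{th2}.

For the second claim, we show that every solution of \eqref{exist} satisfies
\begin{equation}\label{wmax}
w(\mathbf{a})\leq n\,(n+1)!\,(s_n-1).
\end{equation}
Let $S=\sum_{i<n}\beta_i$. If $S\geq 1$ then $I\geq\beta_n$ and $w(\mathbf{a})\leq n$, so suppose that $S<1$. A theorem of Curtiss \cite{Cu} states that a sum of $k$ unit fractions which is less than $1$ is at most $1-1/(s_k-1)$. For $0\leq k<n$ this gives
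$$\frac{n+1-k}{a_k}\geq\sum_{i\geq k}\beta_i>1-\sum_{i<k}\beta_i\geq\frac{1}{s_k-1},$$
and so $a_0\cdots a_{n-1}\leq(n+1)!\,s_0\cdots s_{n-1}=(n+1)!\,(s_n-1)$. But $Ia_n=1-a_n(1-S)$ is a positive rational number whose denominator divides $a_0\cdots a_{n-1}$, and \eqref{wmax} follows. Together with the example above, this shows that
$$\log\,\sup_{\mathbf{a}}w(\mathbf{a})=\log s_n+O(n\log n)=2^{n+1}\log E+O(n\log n),$$
and Theorem \ref{th2} then yields both asymptotic formulas.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.V. Aho, N.J.A. Sloane, {\em Some doubly exponential sequences}, Fibonacci Quart. {\bf 11} (1973), 429--437.

\bibitem{BM} S. Bando, T. Mabuchi, {\em Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, in {\em Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. {\bf 10} (1987), 11--40.

\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, {\em K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. {\bf 751} (2019), 27--89.

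\bibitem{BH} J. Bonifacio, K. Hinterbichler, {\em Bootstrap bounds on closed Einstein manifolds}, arXiv:2007.10337.

\bibitem{BLY} J.-P. Bourguignon, P. Li, S.-T. Yau, {\em Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. {\bf 69} (1994), 199--207.

\bibitem{BGK} C.P. Boyer, K. Galicki, J. Koll\'ar, {\em Einstein metrics on spheres}, Ann. of Math. (2) {\bf 162} (2005), 557--580.

\bibitem{Br} E. Brieskorn, {\em Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. {\bf 2} (1966), 1--14.

\bibitem{CJVXY} T.C. Collins, D. Jafferis, C. Vafa, K. Xu, S.-T. Yau, {\em On upper bounds in dimension gaps of CFT's}, arXiv:2201.03660.

\bibitem{Cu} D.R. Curtiss, {\em On Kellogg's Diophantine problem}, Amer. Math. Monthly {\bf 29} (1922), 380--387.

\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider, {\em K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. {\bf 89} (1993), 217--240.

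\bibitem{GMSY} J.P. Gauntlett, D. Martelli, J. Sparks, S.-T. Yau, {\em Obstructions to the existence of Sasaki-Einstein metrics}, Comm. Math. Phys. {\bf 273} (2007), 803--827.

\bibitem{GK} A. Ghigi, J. Koll\'ar, {\em K\"ahler-Einstein metrics on orbifolds and Einstein metrics on spheres}, Comment. Math. Helv. {\bf 82} (2007), 877--902.

\bibitem{GLLM} C. Gorodski, C. Lange, A. Lytchak, R.A.E. Mendes, {\em A diameter gap for quotients of the unit sphere}, arXiv:1903.12619.

\bibitem{KMP} P. Kravchuk, D. Maz\'a\v{c}, S. Pal, {\em Automorphic spectra and the conformal bootstrap}, Comm. Amer. Math. Soc. {\bf 4} (2024), 1--63.

\bibitem{Li} Y. Li, {\em Uniform Skoda integrability and Calabi-Yau degeneration}, Anal. PDE {\bf 17} (2024).

\bibitem{LT} Y. Li, V. Tosatti, {\em Diameter bounds for degenerating Calabi-Yau metrics}, J. Differential Geom. {\bf 127} (2024).

\bibitem{LST} Y. Liu, T. Sano, L. Tasin, {\em Infinitely many families of Sasaki-Einstein metrics on spheres}, arXiv:2203.08468.

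\bibitem{Mc} J. McGowan, {\em The diameter function on the space of space forms}, Compositio Math. {\bf 87} (1993), 79--98.

\bibitem{Sp} J. Sparks, {\em Sasaki-Einstein manifolds}, arXiv:1004.2461.

\bibitem{ZY} J.Q. Zhong, H.C. Yang, {\em On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A {\bf 27} (1984), 1265--1273.

\bibitem{Sev} {\em Collapsing Einstein spaces, spectral gaps and scale separation}, preprint, arXiv:2612.27348.

\bibitem{Four} {\em Einstein metrics on the four-sphere from Kerr}, preprint, arXiv:2612.45232.

\end{thebibliography}

\end{document}
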